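\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathcal R}

\title{Rows, columns and $(\Delta+2)$-colouring reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R_k(G)$ be the graph on the proper $k$-colourings of $G$ in which an edge corresponds to recolouring one vertex. Cames van Batenburg recently showed that $\R_{\Delta+2}(G)$ can have diameter at least $n+\frac32\mu-2$, where $n$, $\mu$ and $\Delta$ are the order, matching number and maximum degree of $G$. We give a simpler proof for the same graphs. The vertices become the cells of a square board and the colours become its rows and columns. It then suffices to inspect one recolouring step for each diagonal cell. Rectangular boards extend the result to all $\mu\ge2$ and $\Delta\ge2\mu-2$.
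\end{abstract}

\section{Introduction}

Combinatorial reconfiguration studies how the solutions of a problem can be turned into one another by small changes; see the surveys~\cite{Heuvel,Nishimura}. For graph colouring, the usual change is to give a single vertex a new colour while keeping the colouring proper. We call this a \emph{step}. The \emph{reconfiguration graph} $\R_k(G)$ joins two proper $k$-colourings of $G$ when they are one step apart, so its diameter is the number of steps needed in the worst case.

Write $n$, $\Delta$, $\mu$ and $\tau$ for the order, maximum degree, matching number and vertex cover number of $G$. Jerrum~\cite{Jerrum} showed that $\R_k(G)$ is connected for $k\ge\Delta+2$, and Cereceda~\cite{Cereceda} bounded its diameter by $O(n\Delta)$. Cambie, Cames van Batenburg and Cranston~\cite{CCC} lowered the bound to $n+2\mu$, and proved that the diameter equals $n+\mu$ once $k\ge2\Delta+1$. Their conjectures on list and correspondence colouring contain the following two statements, of which the first implies the second.

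\begin{conjecture}[\cite{CCC}]\label{conj}
Every graph $G$ satisfies $\diam\R_{\Delta+2}(G)\le n+\mu$ and $\diam\R_{\Delta+2}(G)\le n+\tau$.
\end{conjecture}

De Meyer~\cite{DeMeyer} confirmed this for subcubic graphs and for complete multipartite graphs.

\subsection*{Counterexamples}

Both statements fail in general, as is seen by taking $t\ge5$ in the main result of~\cite{CvB}.

\begin{theorem}[Cames van Batenburg {\cite[Theorem 3]{CvB}}]\label{thm:main}
Let $t\ge2$ be an integer. Some graph $G$ with $n=t^2$, $\Delta=2t-2$ and $\mu=\tau=t$ satisfies
$$\diam\R_{\Delta+2}(G)\ge n+\tfrac32\,\mu-2.$$
\end{theorem}

A later preprint~\cite{Stability} constructs graphs with $\diam\R_k(G)>\frac32n$ for all $\Delta\ge4$ and $\Delta+2\le k\le2\Delta-2$. Those graphs have perfect matchings, so they lie in a different range of parameters from Theorem~\ref{thm:main}.

Our purpose is to simplify the proof of Theorem~\ref{thm:main}. The proof in~\cite{CvB} rests on two claims, about vertices recoloured twice and about vertices recoloured once. Each has its own argument about the order of events. The first splits into two cases, one of which splits into three, and the second finds a cycle of precedences among four vertices. Two disjoint families of repeatedly recoloured vertices are then counted separately.

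We keep the graph and the two colourings of~\cite{CvB}. The two facts that we verify and the square that we complete in the last line also come from there. What is new is the way the facts are obtained. Once the colours are seen as the rows and columns of a board, each diagonal cell has a step at which it passes from a column to a row. Both facts can be read off at that step, for the same reason: a row and a column meet in a cell. The order in which different vertices move plays no role, and the count is a single sum over the lines of the board. The Claim below, which carries the argument, is a variant of the familiar remark that two neighbours cannot swap colours in two steps, used for example in~\cite[Proposition 1]{CCC}.

\subsection*{An additional result}

The board need not be square. This unties the maximum degree from the matching number, and in particular allows it to be odd.

\begin{theorem}\label{thm:rect}
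For all integers $t\ge2$ and $\Delta\ge2t-2$, some bipartite graph $G$ with maximum degree $\Delta$ and $\mu=\tau=t$ satisfies $\diam\R_{\Delta+2}(G)\ge n+\frac32\,\mu-2$.
\end{theorem}

\subsection*{Organization}

Section~\ref{sec:square} contains the whole proof of Theorem~\ref{thm:main} and uses no earlier result. Section~\ref{sec:rect} gives the small changes needed for Theorem~\ref{thm:rect}, and Section~\ref{sec:open} poses two questions.

\section{Counterexamples on a square board}\label{sec:square}

In this section we prove Theorem~\ref{thm:main}. Figure~\ref{fig:board} shows the two colourings for $t=3$.

\begin{figure}[h]
\centering
$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
\boldsymbol{C_1}&R_1&R_1\\\hline
R_2&\boldsymbol{C_2}&R_2\\\hline
R_3&R_3&\boldsymbol{C_3}\\\hline
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{|c|c|c|}\hline
\boldsymbol{R_1}&C_2&C_3\\\hline
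C_1&\boldsymbol{R_2}&C_3\\\hline
C_1&C_2&\boldsymbol{R_3}\\\hline
\end{array}$
\caption{From $\alpha$ to $\beta$. Here $R_i$ is row $i$ and $C_j$ is column $j$. Each bold cell is adjacent to the other cells of its row and column.}
\label{fig:board}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vertices of $G$ are the cells $(i,j)$ of a $t\times t$ board. Join each diagonal cell $x_i=(i,i)$ to the other cells of its row and column. Then $n=t^2$ and $\Delta=2t-2$. The diagonal covers all edges, and it can be matched to one off-diagonal cell in each row, so $\mu=\tau=t$.

The $\Delta+2=2t$ colours are the rows and columns of the board. Let $\alpha$ colour each diagonal cell with its column and every other cell with its row, and let $\beta$ do the opposite. In both colourings every edge has a row at one end and a column at the other, so both are proper.

Fix a sequence of steps from $\alpha$ to $\beta$. Every cell is recoloured; call its recolourings after the first one \emph{extra}. Let $w_i$ be the number of extra steps in row $i$ plus the number in column $i$. Each extra step lies in one row and one column, so the sequence has length $t^2+\frac12\sum_i w_i$.

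\begin{claim}
Consider a step at a diagonal cell. If the row and the column of an off-diagonal cell $y$ each appear as the colour of a neighbour of $y$, just before or just after this step, then $y$ has an extra step.
\end{claim}

Indeed, $y$ keeps its colour during the step, so that colour is neither $\alpha(y)$ nor $\beta(y)$.

Let $S$ be the set of diagonal cells that are recoloured only once, and put $s=|S|$. The colour of $x_i$ starts as a column and ends as a row, so some step changes it from a column $C$ to a row $R$. We apply the Claim to this step.

\begin{itemize}
\item \emph{If $x_i\notin S$, then $w_i\ge3$.} Extra steps at $x_i$ count twice in $w_i$, so we may assume that $x_i$ is recoloured exactly twice. Then exactly one of $C$ and $R$ passes through $x_i$. Hence $C$ and $R$ meet in a neighbour of $x_i$, which has an extra step.

\item \emph{If $x_i\in S$, then $w_i\ge s-1$.} Now $C$ is column $i$ and $R$ is row $i$. Any other $x_j\in S$ is currently coloured with row $j$ or column $j$. That line meets $C$ or $R$ in a common neighbour of $x_i$ and $x_j$, namely $(j,i)$ or $(i,j)$, which has an extra step.
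\end{itemize}

Therefore
$$\sum_{i=1}^t w_i\ \ge\ 3(t-s)+s(s-1)\ =\ 3t-4+(s-2)^2\ \ge\ 3t-4,$$
and the sequence has length at least $t^2+\frac32t-2$.
\end{proof}

\section{Counterexamples on a rectangular board}\label{sec:rect}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Take a board with $t$ columns and $m=\Delta+2-t\ge t$ rows, with diagonal cells $x_1,\dots,x_t$. Define $G$, $\alpha$ and $\beta$ by the same rules as before. There are $m+t=\Delta+2$ colours, the diagonal cells have degree $m+t-2=\Delta$, and all other cells have degree at most two. Every edge has exactly one end on the diagonal, and again $\mu=\tau=t$.

An extra step is now counted at most twice in $w_1+\dots+w_t$, so a sequence from $\alpha$ to $\beta$ has length at least $n+\frac12\sum_i w_i$. The Claim and the two bounds on $w_i$ hold word for word. Hence $\sum_i w_i\ge3t-4$.
\end{proof}

For a bipartite graph in which one side has degrees at most two, $\diam\R_{\Delta+2}(G)\le n+\frac32\mu$ by~\cite[Theorem 5]{CvB}. Within that class, Theorem~\ref{thm:rect} is therefore at most $2$ away from optimal, for each admissible pair $(t,\Delta)$.

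\section{Open problems}\label{sec:open}

\begin{itemize}
\item Cames van Batenburg~\cite{CvB} asks for the least $\epsilon$ such that $\diam\R_{\Delta+2}(G)\le n+\epsilon\mu$ for all graphs. On a board the value $\frac32$ arises because two diagonal cells can share one extra step off the diagonal. Is $\frac32$ the correct value for the class of all bipartite graphs?

\item Fix $\Delta\ge2$ and put $t=\lfloor\Delta/2\rfloor+1$. Disjoint copies of the graph in Theorem~\ref{thm:rect} give diameter at least $n+(\frac32-\frac2t)\mu$ with $\mu$ arbitrarily large. How does the best coefficient of $\mu$ depend on $\Delta$?
\end{itemize}

\subsection*{Declaration of AI use}
This note was written by an AI system.

\end{document}
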